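\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Pure pairs and induced subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that a graph with small maximum degree, and with no two
anticomplete sets of linear size, has an induced subdivision of any fixed graph $H$. Moreover, a prescribed path
of $H$ can be left unsubdivided, and size can be measured by any subadditive mass. We give a short, self-contained
proof of the full statement. It also improves the constant from doubly exponentially small to $2^{-8|H|^3}$, for $|H|\ge 3$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ means $|V(G)|$. We say that $G$ {\em contains} $H$ if $H$ is isomorphic to an
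induced subgraph of $G$. Two disjoint sets of vertices are {\em anticomplete} if there are no edges between them,
and they form a {\em pure pair} if they are anticomplete in $G$ or in its complement. An {\em ideal} is a class of
graphs to which belongs every graph contained in one of its members.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that if an ideal omits some graph, then each of its members $G$ has a clique or
stable set whose size is at least a fixed positive power of $|G|$. For this it is enough~\cite{APPRS} that each member with
$|G|\ge 2$ has a pure pair of sets of size linear in $|G|$, a condition called the {\em strong Erd\H{o}s--Hajnal property}.
Bousquet, Lagoutte and Thomass\'e~\cite{BLT} proved this property for the graphs that exclude a path and its complement.
Liebenau, Pilipczuk, Seymour and Spirkl~\cite{LPSS} replaced the path by a subdivided caterpillar, and
Chudnovsky, Scott, Seymour and Spirkl~\cite{PP1} by an arbitrary forest.
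Bonamy, Bousquet and Thomass\'e~\cite{BBT} proved it when all long cycles and their complements are excluded.
Chudnovsky, Scott, Seymour and Spirkl~\cite{PP2} extended that result to the subdivisions of any graph, by showing:

\begin{thm}\label{plain}
Given a graph $H$, there is $\epsilon>0$ with the following property. If $|G|\ge 2$, all degrees in $G$ are less than
$\epsilon|G|$, and $G$ has no two anticomplete sets both of size at least $\epsilon|G|$, then $G$ contains a subdivision of $H$.
\end{thm}

Their main theorem, stated as \ref{mass} below, is stronger still. Davies~\cite{Davies} used it, and adapted its proof, to
obtain the strong Erd\H{o}s--Hajnal property for proper pivot-minor-closed classes. If one asks only for an induced minor,
and measures sets by cardinality, there is another route through the separator theorem of Korhonen and
Lokshtanov~\cite{KL}. For the theorem itself we know of no proof other than that of~\cite{PP2}.

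We give a much shorter proof, which quotes no earlier result. Its outline comes from~\cite{PP2}: find a caterpillar
with large connected sets in place of leaves, and join these sets in pairs, in one of two ways according to whether balls of
bounded radius can be heavy. Several moves are borrowed too. Growing a set in one block until it
dominates much of another is from~\cite{LPSS}. Leaving the connected sets at staggered distances, joining them through
remote edges, and shrinking some of them to make room for others are from~\cite{PP2}. The savings are as follows.
\begin{itemize}
\item In~\cite{LPSS,PP2}, a family of rooted caterpillars is steered through a prescribed sequence of shapes, under the
control of a potential function. We merge trees by one rule, keep no record of their shapes, and find the caterpillar
afterwards. Each block is cut down severely at most $|H|$ times, and this saves an exponential.
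\item The ``ladders'' of~\cite[6.1, 6.2]{PP2} take two inductive constructions. But they are needed only when balls
are light, and then it is enough to pick connected sets greedily, discarding everything within distance two of each.
\item We never choose the leaves of the caterpillar. This removes the rebuilding argument of~\cite[7.2]{PP2}, and
a single shrinking replaces the repeated shrinking of~\cite[7.1]{PP2}.
\end{itemize}

Section~\ref{sec:state} states the theorem, and section~\ref{sec:prelim} sets up notation. The caterpillar is found in
section~\ref{sec:frame}, and the two ways of joining occupy sections~\ref{sec:light} and~\ref{sec:rest}.

\section{The theorem in full}\label{sec:state}

The definitions in this section follow~\cite{PP2}. Let $P$ be a subgraph of $H$. A {\em $P$-filleting} of $H$ is a subdivision
of $H$ in which the edges left unsubdivided are precisely those of $P$. A {\em mass} on a graph $G$ is a real function $\mu$
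on the subsets of $V(G)$ with $\mu(\emptyset)=0$ and $\mu(V(G))=1$, that is monotone under inclusion and satisfies
$\mu(X\cup Y)\le \mu(X)+\mu(Y)$. (By monotonicity, it makes no difference whether $X,Y$ are required to be disjoint.)
The pair $(G,\mu)$ is {\em $\epsilon$-coherent} if
\begin{itemize}
\item each vertex, and the set of neighbours of each vertex, has mass less than $\epsilon$; and
\item of any two anticomplete sets, at least one has mass less than $\epsilon$.
\end{itemize}
We will prove the following. When $P$ is a path it is~\cite[2.5]{PP2}, with an explicit constant.

\begin{thm}\label{mass}
Let $H$ be a graph, let $P$ be a subgraph of $H$ whose components are paths, and let $h=\max(|H|,3)$ and
$\epsilon=2^{-8h^3}$. If $(G,\mu)$ is $\epsilon$-coherent, then $G$ contains a $P$-filleting of $H$.
\end{thm}

A graph $G$ is {\em $\epsilon$-coherent} if it satisfies the three hypotheses on $G$ in \ref{plain}, and an ideal is
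{\em coherent} if it has an $\epsilon$-coherent member for each $\epsilon>0$. From \ref{mass} we obtain \ref{plain}, and
also~\cite[2.3]{PP2}:

\begin{thm}\label{ideal}
With $H,P,\epsilon$ as in \ref{mass}, every $\epsilon$-coherent graph contains a $P$-filleting of $H$. In particular, a
$P$-filleting of $H$ belongs to every coherent ideal.
\end{thm}
\noindent{\bf Proof, assuming \ref{mass}.}\ \
Let $G$ be $\epsilon$-coherent. It has either a vertex of positive degree or two anticomplete singletons, and in both cases
$\epsilon|G|>1$. So \ref{mass} applies with $\mu(X)=|X|/|G|$.\bbox

The strong Erd\H{o}s--Hajnal property follows in the usual way. R\"odl~\cite{Rodl} showed that for all $H$ and $\epsilon>0$ there is
$\delta>0$ such that each graph $G$ not containing $H$ has a set $X$ of at least $\delta|G|$ vertices for which
$G[X]$ or its complement has maximum degree less than $\epsilon|X|$. Suppose that $|G|\ge2$, and that neither $G$ nor its complement
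contains a subdivision of $H$. If $|X|\ge 2$, then \ref{plain} gives a pure pair of sets of size at least
$\epsilon\delta|G|$; and otherwise any two singletons will do.

\section{Rescaling, and some terminology}\label{sec:prelim}

Fix $H$ and $P$ as in \ref{mass}. By adding isolated vertices we may assume that $|H|=h\ge 3$. Put
$$F=E(H)\setminus E(P),\qquad f=|F|,\qquad k=2^{2h^2+1},\qquad r=4h^2,$$
and note that $2f\le h^2-h$. For a vertex or set of vertices $X$ of $G$, let $N^s[X]$ be the set of vertices at distance at most $s$
from $X$, and let $N[X]=N^1[X]$.

It is convenient to drop the condition $\mu(V(G))=1$. A {\em gauge} on $G$ is a monotone subadditive function $\mu$ on the subsets of
$V(G)$, with $\mu(\emptyset)=0$, such that
\begin{itemize}
\item $\mu(N[v])\le 1$ for each vertex $v$; and
\item no two anticomplete sets $X,Y$ have $\mu(X),\mu(Y)\ge 1$.
\end{itemize}
We still call $\mu(X)$ the mass of $X$. A gauge restricts to a gauge on every induced subgraph. Also, if $\mu(X)\ge 1$, then
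$\mu(Y\cap N[X])>\mu(Y)-1$ for every $Y$, since $Y\setminus N[X]$ is anticomplete to $X$.

If $(G,\mu)$ is as in \ref{mass}, then $\mu/(2\epsilon)$ is a gauge, with total mass $2^{8h^3-1}\ge 2k^{2h+5}$. So it is enough to prove:

\begin{thm}\label{gauge}
If $G$ has a gauge $\mu$ with $\mu(V(G))\ge 2k^{2h+5}$, then $G$ contains a $P$-filleting of $H$.
\end{thm}

From now on $\mu$ is a gauge on $G$. A set $X$ is {\em connected} if it is nonempty and $G[X]$ is connected. The next
observation is a form of one in~\cite{LPSS}.

\begin{thm}\label{giant}
Every set $Y$ of mass at least $3$ has a connected subset of mass at least $1$.
\end{thm}
\Proof
If not, a minimal union $U$ of components of $G[Y]$ with $\mu(U)\ge 1$ has mass less than $2$.
Then $U$ and $Y\setminus U$ are anticomplete and both have mass at least $1$, a contradiction.\bbox

For $0\le\rho\le\infty$, a {\em $\rho$-cluster} is a connected set $X$ with a vertex, its {\em centre}, whose distance in $G[X]$ from
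every vertex of $X$ is at most $\rho$. Thus an $\infty$-cluster is just a connected set.

Let $X$ be connected and $z\in X$, and list $X$ in nondecreasing order of distance from $z$ in $G[X]$. To
{\em grow $X$ from $z$ until} a condition holds is to take the shortest initial segment $X'$ of the list that satisfies the condition.
Each vertex of $X'$ has the same distance from $z$ in $G[X']$ as in $G[X]$. Since one vertex adds at most $1$ to the mass of
$Y\cap N[X']$, a positive threshold for this mass is overshot by less than $1$.

A {\em base} is a set $S=\{x_v:v\in V(H)\}$ of $h$ vertices of $G$, such that $x_u,x_v$ are adjacent exactly when $uv\in E(P)$.
Let $X\subseteq V(G)\setminus S$ be connected, and call the vertices of $S$ with a neighbour in $X$ its {\em attachments}.
We call $X$ a {\em leg at $x_v$} if $x_v$ is its unique attachment, and a {\em link} for $uv\in F$ if its attachments are exactly
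$x_u,x_v$. A {\em frame} consists of a base and $2f$ pairwise anticomplete legs, where each edge $uv\in F$ owns two of
the legs, one at $x_u$ and one at $x_v$. Our aim is to turn legs into links, because:

\begin{thm}\label{links}
If for some base $S$ there are pairwise anticomplete links $L_e\;(e\in F)$, then $G$ contains a $P$-filleting of $H$.
\end{thm}
\Proof
For each $e=uv\in F$, take a shortest path between $x_u$ and $x_v$ in $G[L_e\cup\{x_u,x_v\}]$. Its length is at least two, since
$x_u,x_v$ are nonadjacent. These paths and $S$ together induce a $P$-filleting of $H$.\bbox

\section{Finding a frame}\label{sec:frame}

\begin{thm}\label{frame}
Let $m\ge 3$ and $0\le\rho\le\infty$, and suppose that every set of mass at least $m$ includes a $\rho$-cluster of mass at least $1$.
Let $C_1,\ldots,C_k$ be disjoint sets, each of mass at least $mk^{h+1}$. Then there is a frame with base included in
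$C_1\cup\cdots\cup C_k$, whose legs are subsets of different sets $C_i$, such that each leg $X$ is a $\rho$-cluster with
$\mu(N[X])\ge m$.
\end{thm}
\Proof
We maintain a forest of rooted trees on $\{1,\ldots,k\}$, and sets $X_i\subseteq C_i$. At the start the forest has no edges and
$X_i=C_i$ for all $i$. A vertex is {\em full} if it has $h$ children, and every vertex counts as one of its own descendants. Let $q$ be the
current number of roots, and if $i$ currently has $t$ children let $a_i=mk^{h-t}$. The following will hold throughout:
\begin{itemize}
\item[(a)] no vertex has more than $h$ children, and at most one root is full;
\item[(b)] $\mu(X_i)\ge qa_i$ for each root $i$;
\item[(c)] if $i$ is a child of $j$, then $X_i$ is a $\rho$-cluster, $\mu(N[X_i])\ge m$, and $X_j\subseteq N[X_i]$; and
\item[(d)] for $i\ne j$, the sets $X_i,X_j$ are anticomplete, unless $i,j$ are adjacent in the forest or are both roots.
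\end{itemize}

While $q\ge 2$, choose a root $i$ by this rule: {\em take the full root if there is one, and otherwise take a root with fewest
descendants.} By (b), $X_i$ includes a $\rho$-cluster $K$ of mass at least $1$, and $\mu(X_j\cap N[K])> a_j-1$ for every other root $j$.
Grow $K$ from a centre until we have a set $K'$ with
$$\mu(X_j\cap N[K'])\ge a_j-1$$
for some root $j\ne i$, and fix such a root $j$. Then $\mu(X_\ell\cap N[K'])<a_\ell$ for all roots $\ell\ne i$.
Make $i$ a child of $j$. Replace $X_i$ by $K'$, replace $X_j$ by $X_j\cap N[K']$, and replace $X_\ell$ by $X_\ell\setminus N[K']$ for
each root $\ell\ne i,j$.

The rule preserves (a). Each root $\ell\ne i,j$ retains mass at least $(q-1)a_\ell$. The new value of $a_j$ is
$a_j'=a_j/k\ge m$, and the new $X_j$ has mass at least $ka_j'-1\ge (q-1)a_j'$. So (b) is preserved, and $\mu(N[K'])\ge m$.
Only the sets of roots have changed, and they have shrunk; so (c) and (d) are preserved as well.

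The process ends with a single tree, and we claim that in this tree:

\bigskip\noindent
(1) {\em If $w\ge 1$ and $j$ has more than $2^hw$ descendants, then some full child of $j$ has more than $w$ descendants.}

\bigskip\noindent
Suppose not. Once a vertex becomes a child, its subtree never changes. So whenever $j$ received a child, that child either was full and had
at most $w$ descendants, or, by the rule, had no more descendants than $j$ had at the time. By induction, $j$ had at most $2^tw$ descendants after
receiving $t$ children. Since $t\le h$, this proves (1).

\bigskip
The root has $k>(2^h)^{2h}$ descendants. Applying (1) $2h$ times, we find full vertices $i_1,\ldots,i_{2h}$, none of them the root and each
the parent of the next. Choose $y_1\in X_{i_1}$, and then, using (c), choose $y_{s+1}\in X_{i_{s+1}}$ adjacent to $y_s$ for
$1\le s<2h$. By (d), $y_1,\ldots,y_{2h}$ form an induced path. The graph $(V(H),E(P))$ is an induced subgraph of a path with $2h$ vertices,
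so $h$ of the vertices $y_s$ form a base.

Each $i_s$ has at least $h-1$ children outside $\{i_1,\ldots,i_{2h}\}$. By (c) and (d), the sets $X_i$ of all such children $i$ are
pairwise anticomplete, and if $i$ is a child of $i_s$, then $y_s$ is the unique vertex of the path with a neighbour in $X_i$. Since $H$ has maximum
degree at most $h-1$, these sets supply the legs.\bbox

\section{If all balls of radius $r$ are light}\label{sec:light}

Here the legs must travel far from the base. We extend each of them to a connected set prepared in advance, and then join these sets in pairs.

\begin{thm}\label{light}
If $\mu(V(G))\ge k^{h+3}$, and $\mu(N^r[v])<1$ for each vertex $v$, then $G$ contains a $P$-filleting of $H$.
\end{thm}
\Proof
Let $\lambda=hk^{h+1}$; thus $\mu(V(G))\ge k(\lambda+2)+1$. Put $R_0=V(G)$, and for $i=1,\ldots,k$ in turn, choose a connected set
$A_i\subseteq R_{i-1}$ with
$$\lambda+1\le \mu(R_{i-1}\cap N^2[A_i])<\lambda+2,$$
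and put $R_i=R_{i-1}\setminus N^2[A_i]$. To see that $A_i$ exists, note that $\mu(R_{i-1})\ge\lambda+2$, so by \ref{giant} the set $R_{i-1}$ has a connected
subset of mass at least $1$. This subset satisfies the lower bound. Grow it from any vertex until the lower bound holds; then the upper
bound holds too, since $\mu(N^2[v])<1$ for all $v$.

Let $A=A_1\cup\cdots\cup A_k$. The set $N[A]$ is anticomplete to $R_k$, and $\mu(R_k)\ge 1$, so $\mu(N[A])<1$. Hence the disjoint sets
$C_i=(R_{i-1}\cap N^2[A_i])\setminus N[A]$ each have mass at least $\lambda$. Writing $B_i=N[A_i]\setminus A_i$, we have directly from the construction:

\bigskip\noindent
(1) {\em Each vertex of $C_i$ has a neighbour in $B_i$. The set $A_i$ is anticomplete to every $C_j$, and to $A_j\cup B_j$ for $j\ne i$.
The set $B_i$ is anticomplete to $C_j$ for $j>i$.}

\bigskip
By \ref{giant}, we can apply \ref{frame} to $C_1,\ldots,C_k$ with $m=h$ and $\rho=\infty$. Let $S$ be the base of the resulting frame; by (1) it is
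anticomplete to $A$. Discard the indices $i$ for which $C_i$ includes no leg, and renumber the others in the same order, so that the legs are
$X_t\subseteq C_t$ for $1\le t\le 2f$. The {\em height} of a vertex is its distance from $S$ in $G$.

Since $\mu(N^r[S])<h\le\mu(N[X_t])$, some vertex of $X_t$ has height at least $r$, and $r\ge 4t$. So there is a path $Q_t$ of $G[X_t]$ that starts at a
neighbour of the attachment of $X_t$, ends at a vertex of height $4t$, and has no vertex of greater height. Let $b_t\in B_t$ be adjacent to its
last vertex, and put $D_t=V(Q_t)\cup\{b_t\}\cup A_t$. The height of $b_t$ is between $4t-1$ and $4t+1$. Therefore $D_t$ is a leg with the same attachment as $X_t$, and
every vertex of $D_t\setminus A_t$ has height at most $8f+1\le r-2$.

\bigskip\noindent
(2) {\em If $s<t$, then $D_s$ is anticomplete to $D_t$.}

\bigskip\noindent
By (1) we can ignore $A_s$ and $A_t$. The set $V(Q_t)$ is anticomplete to $V(Q_s)$ because these lie in different legs of the frame, and to $\{b_s\}$ by (1).
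Finally, $b_t$ has height at least $4s+3$, while $b_s$ and the vertices of $Q_s$ have height at most $4s+1$. This proves (2).

\bigskip
Now take the edges $e\in F$ in turn. If $e$ owns $X_s$ and $X_t$, choose adjacent vertices $c_s\in C_s$ and $c_t\in C_t$, both at distance more than $r$ from $S$
and from all vertices $c_i$ chosen for earlier edges. This is possible because we are avoiding at most $h+2f\le h^2$ balls of radius $r$, and so the remaining parts of
$C_s,C_t$ are disjoint sets of mass at least $\lambda-h^2\ge 1$. Let $M_e$ consist of $c_s,c_t$, a neighbour of $c_s$ in $B_s$, and a neighbour of $c_t$ in $B_t$.
Put $L_e=D_s\cup M_e\cup D_t$, a connected set.

The vertices of $M_e$ have height at least $r$, so $M_e$ is anticomplete to $S$ and to every $D_i\setminus A_i$. By (1) it is anticomplete to $A_i$ for
$i\ne s,t$. Also, for distinct $e,e'$ the distance between $M_e$ and $M_{e'}$ is at least $r-1\ge2$. With (2), this shows that the sets $L_e$ are pairwise anticomplete
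links, and the result follows from \ref{links}.\bbox

\section{The remaining case}\label{sec:rest}

Legs of bounded radius can be joined directly.

\begin{thm}\label{short}
If there is a frame in which each leg $X$ is an $r$-cluster with $\mu(N[X])\ge k^2$, then $G$ contains a $P$-filleting of $H$.
\end{thm}
\Proof
Let $S$ be the base, and let $F=\{e_1,\ldots,e_f\}$. Put $c=9h^4$ and $\kappa_j=3^{f-j}c$ for $1\le j\le f$. Then $\kappa_j\le k^2$, since $3^f,c\le k$; and
$c\ge h+f(4r+6)+1$. For each $j$ and each leg $X$ owned by $e_j$, choose $y_X\in X$ adjacent to the attachment of $X$, and grow $X$ from $y_X$ until its closed neighbourhood has mass at least
$\kappa_j$. Replace $X$ by the result. We still have a frame, and now
$$\kappa_j\le \mu(N[X])<\kappa_j+1,$$
and every vertex of $X$ has distance at most $2r$ from $y_X$ in $G[X]$.

For $j=1,\ldots,f$ in turn we find a link $L_j$ for $e_j$, with at most $4r+4$ vertices, that is anticomplete to $L_1,\ldots,L_{j-1}$ and to the legs owned by
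$e_{j+1},\ldots,e_f$. Let $U$ be the union of $S$, these earlier links, and these later legs. Since $2\sum_{i>j}\kappa_i=\kappa_j-c$, we have
$$\mu(N[U])\le h+f(4r+4)+2\sum_{i>j}(\kappa_i+1)\le h+f(4r+6)+\kappa_j-c\le \kappa_j-1.$$
Let $X,Y$ be the legs owned by $e_j$. Both $N[X]\setminus N[U]$ and $N[Y]\setminus N[U]$ have mass at least $1$, so there are vertices $a$ in the first and $b$ in the second
that are equal or adjacent. Let $L_j$ consist of $a,b$ and the vertices of two paths, each of length at most $2r$: one in $G[X]$ from $y_X$ to $N[a]$, and one in
$G[Y]$ from $y_Y$ to $N[b]$. Since $\{a,b\}$ is anticomplete to $U$, and $X\cup Y$ is anticomplete to $U\setminus S$, the set $L_j$ is a link as required.
Now apply \ref{links}.\bbox

\noindent{\bf Proof of \ref{gauge}.}\ \
Let $m=k^{h+3}$. Suppose first that some set $Z$ of mass at least $m$ includes no $r$-cluster of mass at least $1$. Every ball of radius $r$ in $G[Z]$ is an
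$r$-cluster, so \ref{light} applies to $G[Z]$.

Otherwise the first hypothesis of \ref{frame} holds with $\rho=r$. A minimal set of mass at least $mk^{h+1}=k^{2h+4}$ has mass less than $k^{2h+4}+1$. Since
$\mu(V(G))\ge k(k^{2h+4}+1)$, we can choose $k$ disjoint such sets one after another. Then \ref{frame} gives a frame to which \ref{short} applies.
This proves \ref{gauge}, and hence \ref{mass}.\bbox

\section{Two remarks}

In~\cite[4.1]{PP2} the theorem is deduced from a statement that looks stronger: for a caterpillar $T$, there is an induced copy of $T$ whose leaves can be joined, in any
prescribed pairs, by pairwise anticomplete paths whose interiors have no neighbours among the other vertices of the copy. Nothing is lost by bypassing this statement.
Given $T$ with $|T|\ge 3$, let $P$ be the path formed by its non-leaves, and obtain $H$ by making its leaves pairwise adjacent. In a $P$-filleting of $H$, the vertices of $P$ and their
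neighbours induce a copy of $T$, and the subdivided edges provide the paths for every pairing.

It is conjectured in~\cite[2.4]{PP2} that every coherent ideal contains a $P$-filleting of $H$ whenever $P$ is a forest of $H$. Our argument does not settle this,
because \ref{frame} provides legs only along a path.

\end{document}
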